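\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K_J}
\newcommand{\E}{\mathcal E_J}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The cone theorem for currents]{The cone theorem and Zariski decomposition for currents on almost complex $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the cone theorem for tamed almost complex $4$-manifolds from the curve cone to the cone of all closed positive currents, and from the canonical class to adjoint classes with a current as boundary. We also describe the rest of this cone: every class in it has a Zariski decomposition into a limit of almost K\"ahler classes and finitely many negative curves. Nothing is assumed about $b^+$, the anti-invariant cohomology, or genericity. As applications, we obtain Nakai--Moishezon criteria for the tame cone and the almost K\"ahler cone, determine exactly when a question of W.~Zhang on the almost K\"ahler cone has a positive answer, and characterize the weak limits of almost K\"ahler forms.
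\end{abstract}

\maketitle

\section{Introduction}

Two classical results govern the cone of curves of a projective surface. Mori's cone theorem \cite{Mo} describes the side on which the canonical class is negative, and the criteria of Nakai--Moishezon and Kleiman identify the dual cone with the ample cone. A K\"ahler surface may have no curves at all. There one works with the larger cone of closed positive currents, which is understood through the work of Buchdahl \cite{Bu}, Lamari \cite{La} and Boucksom \cite{Bou}. This paper develops the corresponding theory for every tamed almost complex $4$-manifold.

Throughout, $M$ is a closed connected $4$-manifold and $J$ is a smooth almost complex structure with canonical class $K_J$. A closed $2$-form $\omega$ \emph{tames} $J$ if $\omega(v,Jv)>0$ for $v\neq0$. It is \emph{compatible}, or \emph{almost K\"ahler}, if it is also $J$-invariant. The classes of such forms make up the cones $\K^t$ and $\K^c$ in $H^2(M;\R)$. The classes of closed invariant and anti-invariant forms make up the subspaces $H_J^+$ and $H_J^-$. By \cite{DLZ}, $H^2(M;\R)=H_J^+\oplus H_J^-$, and the intersection form on $H^+_J$ has signature $(p,b^-)$, where
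$$p=b^+-\dim H_J^-.$$
A \emph{curve} is an irreducible $J$-holomorphic subvariety. It is \emph{negative} if $C^2<0$. We use the same letter for a curve and its current of integration, and we identify homology with cohomology. With $\R^+=[0,\infty)$, the curve cone is $A_J=\sum_C\R^+[C]$.

Zhang \cite[Theorem 1.1]{Z} proved the cone theorem for $\overline A_J$ when $J$ is tamed. He also asked whether the Nakai--Moishezon duality survives. Put
$$\mathcal P_J=\{\alpha\in H_J^+\mid \alpha^2>0,\ \alpha\cdot C>0\text{ for every curve }C\},$$
and let $\overline A_J^{\vee,>0}$ be the set of classes in $H_J^+$ that are positive on $\overline A_J\setminus\{0\}$.

\begin{question}[{\cite[Question 1.4]{Z}}]\label{question}
Let $J$ be almost K\"ahler. If $b^+=1$, is $\K^c=\mathcal P_J=\overline A_J^{\vee,>0}$? If $b^+>1$, is $\K^c$ a connected component of $\mathcal P_J$?
\end{question}

The cone theorem of \cite{Z} says nothing where $K_J\geq0$, and $\overline A_J$ is in general too small to be dual to a cone of symplectic forms. We therefore enlarge it. Call a closed current of degree $2$ a \emph{taming current} if its $J$-invariant part is positive. Let $\E^t$ be the cone of classes of taming currents, and $\E^c$ the cone of classes of closed positive $(1,1)$-currents. We will see that
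$$\overline A_J\subset\E^c=(\K^t)^\vee,\qquad \E^t=(\K^c)^\vee,$$
where $S^\vee$ denotes the set of classes in $H^2(M;\R)$ that are non-negative on $S$.

A \emph{boundary} is a closed positive $(1,1)$-current $\Theta$ such that $\Theta-aC$ is not positive for any curve $C$ and any $a>1$. Examples are $\Theta=0$, and $\Theta=\theta+\sum d_iD_i$ with $\theta$ a closed semipositive invariant form, $D_i$ distinct curves and $0\le d_i\le1$. Our main result is the following.

\begin{theorem}\label{main}
Let $(M,J)$ be a tamed almost complex $4$-manifold.
\begin{enumerate}
\item For $*\in\{c,t\}$,
$$\E^*=\overline{\K^*}+\sum_{C^2<0}\R^+[C].$$
More precisely, each $e\in\E^*$ has a unique expression $e=Z+\sum_{i=1}^na_i[C_i]$ in which $Z\in\overline{\K^*}$, $a_i>0$, $Z\cdot C_i=0$, and the matrix $(C_i\cdot C_j)$ is negative definite.
\item Let $\Theta$ be a boundary and $K_\Theta=K_J+[\Theta]$. Then
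$$\E^c=\{e\in\E^c\mid K_\Theta\cdot e\ge0\}+\sum\R^+[L_i],$$
where the $L_i$ are countably many smooth rational curves that span extremal rays of $\E^c$ and satisfy $-3\le K_\Theta\cdot L_i<0$. For a taming form $\omega$ and $\epsilon>0$, only finitely many of these rays have $(K_\Theta+\epsilon[\omega])\cdot L_i\le0$. When $\Theta=0$, the rays are exactly those spanned by $-1$ rational curves, by fibres if $M$ is an $S^2$-bundle, and by lines if $M=\mathbb{CP}^2$.
\item If $\alpha\in\K^*$ and $s\ge0$, then $\alpha+sK_\Theta\in\K^*$ if and only if $(\alpha+sK_\Theta)\cdot L_i>0$ for all $i$.
\end{enumerate}
\end{theorem}

In particular, if $M$ is minimal and neither rational nor ruled, then $K_J$ is a limit of $J$-almost K\"ahler classes for every tamed $J$. The dual form of part (1) is a pair of Nakai--Moishezon criteria.

\begin{theorem}\label{NM}
Let $J$ be tamed.
\begin{enumerate}
\item A class $\alpha\in H^2(M;\R)$ lies in $\K^t$ if and only if it is positive on every negative curve and on $\overline{\K^c}\setminus\{0\}$.
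\item A class $\alpha\in H_J^+$ lies in $\K^c$ if and only if it is positive on every negative curve and on $\overline{\K^t}\setminus H_J^-$. The last condition says that $\alpha$ is an interior point of $\E^c\subset H_J^+$.
\end{enumerate}
\end{theorem}

For $p\ge2$ these criteria are not purely numerical, since each refers to the other cone. This cannot be avoided. Example \ref{nocurves} gives almost complex structures with the same curves, canonical class and spaces $H^\pm_J$, but with different cones $\K^t$ and $\K^c$. Question \ref{question} nevertheless has a complete numerical answer.

\begin{theorem}\label{answer}
Let $J$ be tamed.
\begin{enumerate}
\item If $p=1$, then $\K^c$ is a connected component of $\mathcal P_J$. If $b^+=1$, then $\K^c=\K^t=\mathcal P_J=\overline A_J^{\vee,>0}$.
\item If $p\ge2$, then $\K^c$ is a connected component of $\mathcal P_J$ if and only if $\mathcal P_J$ is open in $H_J^+$ and $\alpha\cdot\beta>0$ for all $\alpha,\beta\in\mathcal P_J$. In that case $\K^c=\mathcal P_J$ and $\E^c=\overline A_J$.
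\end{enumerate}
Both possibilities in (2) occur on $T^4$.
\end{theorem}

The duality also holds for currents themselves, which gives an almost complex counterpart of Demailly's regularization \cite{De}.

\begin{theorem}\label{reg}
Let $J$ be tamed. A closed positive $(1,1)$-current is a weak limit of $J$-compatible symplectic forms if and only if its class is non-negative on every negative curve.
\end{theorem}

Let us compare these statements with earlier work. Zhang \cite{Z}, following Taubes \cite{T2} and Li--Zhang \cite{LZ2}, answered Question \ref{question} for $\mathbb{CP}^2\#k\overline{\mathbb{CP}^2}$ with $k\le9$, for minimal ruled surfaces with a negative curve, and for generic $J$ when $b^+=1$. Wang, Wang and Zhu \cite[Theorem 5.1]{WWZ} state a Nakai--Moishezon criterion for $p=1$. It builds on the pluripotential theory of \cite{TWZZ}, which includes a form of Siu's decomposition \cite{Siu}. So we do not claim the statement of Theorem \ref{answer}(1) as new, although our proof is independent of those papers. Cattalani \cite{Ca} proved positivity of intersections between a curve and a closed positive current.

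The closest work is the recent proof by OpenAI \cite{OAI} of Donaldson's conjecture that $\K^t\ne\emptyset$ implies $\K^c\neq\emptyset$. Its revised version characterizes $\K^c$ in terms of $\K^t$. It also shows that the identity $\K^t=\K^c+H_J^-$ of \cite{LZ}, valid for $p=1$, can fail on $T^4$. The estimates of Section 2, the cutoff by a density, and the pairing argument in Section 3 all follow \cite{OAI}. We include proofs because we need them for currents in arbitrary classes. In \cite{OAI} the part of a current with positive density is shown to be closed. We show that it stays closed after multiplication by a function of the density. Dividing by the density then gives an integral cycle, and this produces the curves.

Section 4 proves Theorems \ref{main}(1), \ref{NM} and \ref{reg}. Section 5 completes the cone theorem, and it is the only place where Seiberg--Witten theory enters. Section 6 treats Question \ref{question} and gives examples.

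\section{Taming currents}

In this section and the next, $J$ need not be tamed. Fix a Hermitian metric $g$ with fundamental form $F=g(J\cdot,\cdot)$, Levi-Civita connection $\nabla$ and Hodge Laplacian $\Delta$. Currents are distributional $2$-forms, and $T(\theta)=\int T\wedge\theta$. We write $\theta^-$ for the anti-invariant part of $\theta$. Anti-invariant forms are self-dual and orthogonal to $F$.

A complex tangent line $\ell$ is identified with its unit $2$-form, whose self-dual part is $F/2$. Diagonalizing the density of a positive current $P$ gives a finite measure $\lambda$ on the bundle of complex lines with
$$P(\theta)=\int\theta(\ell)\,d\lambda(y,\ell).$$
Its projection to $M$ is the trace measure $\mu$. A taming current is always written $T=P+Q$, with $P$ positive and $Q$ an anti-invariant distribution. Constants in $\lesssim$ and $O(\cdot)$ may depend on the currents, but not on points or small parameters.

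\subsection{Two identities}
Let $\mathcal Z^-$ be the space of closed anti-invariant forms, and $H$ the $L^2$ projection onto it. The operator $u\mapsto(dd^*u)^-$ on anti-invariant forms is self-adjoint, has principal symbol $|\xi|^2/2$, and has kernel $\mathcal Z^-$; see \cite{Le}. Let $G$ be its Green operator and put $B=dd^*G$. This is a pseudodifferential operator of order zero. The form $Bu$ is exact, $(Bu)^-=u-Hu$, and $B\mathcal Z^-=0$.

If $\theta$ is closed, then $\theta-B\theta^--H\theta^-$ is closed and invariant. Moreover $H\theta^-=0$ exactly when $[\theta]\perp H_J^-$. Hence $H_J^+=(H_J^-)^\perp$. For an invariant current $P$, define
$$\widehat P(\theta)=P(\theta-B\theta^-).$$
The invariant part of $\widehat P$ is $P$.

\begin{lemma}\label{lift}
An invariant current $P$ is the invariant part of a closed current if and only if it vanishes on exact invariant forms. In that case the closed currents with invariant part $P$ are the $\widehat P+\sigma$ with $\sigma\in\mathcal Z^-$, and $[\widehat P]\in H_J^+$. If $P$ vanishes on all closed invariant forms, then $\widehat P$ is exact.
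\end{lemma}
\begin{proof}
Necessity is clear. If $\theta$ is exact, then $\theta-B\theta^-$ is exact and invariant, which gives sufficiency. A closed anti-invariant current is harmonic, so it lies in $\mathcal Z^-$. The last two claims follow from $\widehat P(\mathcal Z^-)=0$ and $P(H\theta^-)=0$.
\end{proof}

For a vector field $X$, put $DX=d\big((JX)^\flat\big)$. Let $\ell$ have orthonormal basis $v,Jv$. Let $X^\perp$ be the component of $X$ normal to $\ell$, and put $\operatorname{div}_\ell X=\langle\nabla_vX,v\rangle+\langle\nabla_{Jv}X,Jv\rangle$. Then
\begin{equation}\label{div}
\begin{split}
DX(\ell)&=\operatorname{div}_\ell X+\langle(\nabla_vJ)X,Jv\rangle-\langle(\nabla_{Jv}J)X,v\rangle\\
&=\operatorname{div}_\ell X+O(|X^\perp|).
\end{split}
\end{equation}
Indeed, a covariant derivative of $J$ is skew and anticommutes with $J$, so it maps $\ell$ into $\ell^\perp$. If $X=\nabla\phi$, the second order terms of $DX$ form the invariant form $\nabla^2\phi(J\cdot,\cdot)-\nabla^2\phi(\cdot,J\cdot)$. Therefore
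\begin{equation}\label{nij}
(D\nabla\phi)^-\text{ is the image of }d\phi\text{ under a fixed smooth bundle map.}
\end{equation}

\subsection{Mass and energy}
Fix $r_0\le1$ with $2r_0$ less than the injectivity radius. Fix a cutoff $0\le\chi\le1$ that equals $1$ on $[0,r_0]$ and is supported in $[0,2r_0)$. Write $\delta=\operatorname{dist}(x,y)$, usually regarded as a function of $y$. Let $n=(\nabla\delta)^\perp$, taken with respect to a complex line at $y$.

\begin{lemma}\label{growth}
For a taming current, uniformly in $x$ and $r$,
$$\mu(B_r(x))\lesssim r^2,\qquad \int_{B_{r_0}(x)}|n|^2\delta^{-2}\,d\lambda\lesssim1.$$
\end{lemma}
\begin{proof}
Let $0<\epsilon<r_0$, $\rho=(\delta^2+\epsilon^2)^{1/2}$ and $\phi=\chi(\delta)(\log\rho+A\rho)$, with $A>0$ to be chosen. On $B_{r_0}(x)$ we have $\nabla^2(\delta^2/2)=g+O(\delta^2)$, and hence
$$\operatorname{div}_\ell\nabla\log\rho=2(\epsilon^2+\delta^2|n|^2)\rho^{-4}+O(1),\qquad \operatorname{div}_\ell\nabla\rho\ge\rho^{-1}-O(1).$$
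Below, $\kappa$ denotes constants independent of $A$, and $\kappa_A$ denotes constants that may depend on $A$. By \eqref{div}, on all of $M$,
$$D\nabla\phi(\ell)\ge2\cdot\one_{\delta<r_0}(\epsilon^2+\delta^2|n|^2)\rho^{-4}+(A-\kappa)\rho^{-1}-\kappa_A.$$
By \eqref{nij}, $u=(D\nabla\phi)^-$ satisfies $|u|+|\nabla u|\le\kappa\rho^{-2}+\kappa_A$. Inserting $(1+\nabla^*\nabla)^{-1}(1+\nabla^*\nabla)$, we can write $B=B_0+B_1\nabla$ with $B_0,B_1$ of order at most $-1$. Their kernels are $O(\operatorname{dist}^{-3})$. Since
$$\int_{\R^4}|y-z|^{-3}(|z|+\epsilon)^{-2}dz\lesssim(|y|+\epsilon)^{-1},$$
we get $|Bu|\le\kappa\rho^{-1}+\kappa_A$.

The form $D\nabla\phi-Bu$ is exact and invariant, so $P$ vanishes on it. Fixing $A$ large enough to absorb the $\rho^{-1}$ terms, we obtain
$$\int_{B_{r_0}(x)}(\epsilon^2+\delta^2|n|^2)\rho^{-4}d\lambda\lesssim1.$$
The first term gives $\mu(B_\epsilon(x))\lesssim\epsilon^2$. The second gives the other estimate by Fatou's lemma.
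\end{proof}

For $0<t\le1$ put
$$\gamma_t=\chi(\delta)(4\pi t)^{-2}e^{-\delta^2/4t},\qquad w_t=t^{-1}e^{-\delta^2/8t}+t.$$
Let $\Pi$ denote parallel transport from $y$ to $x$ along the short geodesic. By the heat kernel expansion \cite[Theorem 2.30]{BGV}, the kernel of $e^{-t\Delta}$ on forms is
\begin{equation}\label{heat}
\gamma_t\Pi+O(w_t).
\end{equation}
Note that $\delta^j\gamma_t\lesssim t^{j/2-1}w_t$ for $j=0,1,2$.

\begin{lemma}\label{heatlemma}
Let $P,P'$ be positive currents whose trace measures give mass $O(r^2)$ to balls of radius $r$. Let $Q$ be an anti-invariant $L^2$ form.
\begin{enumerate}
\item $\int w_t(x,y)\,d\mu(x)\lesssim1$. This integral tends to $0$ with $t$ if $\mu(B_r(y))=o(r^2)$.
\item $P(e^{-t\Delta}P')\ge\frac12\iint\gamma_t|\ell-\Pi\ell'|^2d\lambda\,d\lambda'-O\big(\iint w_t\,d\mu\,d\mu'\big)$.
\item Put $f_t(y)=t^{-1/2}\int w_t(x,y)\,d\mu(x)$. Then $\int|Q|f_t\to0$ and $P(e^{-t\Delta}Q)\to0$ as $t\to0$.
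\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by integrating by parts in the radius.

For (2), the self-dual and anti-self-dual parts of a unit simple $2$-form both have squared norm $1/2$. Thus
$$\langle\ell,*\Pi\ell'\rangle=\tfrac12|\ell-\Pi\ell'|^2-\tfrac14|F_x-\Pi F_y|^2.$$
The last term is $O(\delta^2)$, and \eqref{heat} gives the claim.

For (3), we have $\|f_t\|_\infty\lesssim t^{-1/2}$ and $\|f_t\|_1\lesssim t^{1/2}$. So $f_t$ is bounded in $L^2$ and tends weakly to zero there. This gives the first limit. The form $e^{-t\Delta}Q$ is self-dual, so $P(e^{-t\Delta}Q)=\frac12\int\langle F,e^{-t\Delta}Q\rangle d\mu$. Since $|\langle F_x,\Pi Q_y\rangle|\lesssim\delta|Q_y|$, this is $O(\int|Q|f_t)$ by \eqref{heat}.
\end{proof}

\begin{prop}\label{energy}
For a taming current $T=P+Q$, we have $Q\in L^2$ and
\begin{equation}\label{angle}
\iint_{\delta<r}|\ell-\Pi\ell'|^2\,d\lambda(x,\ell)\,d\lambda(y,\ell')\lesssim r^4\qquad(r<r_0).
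\end{equation}
\end{prop}
\begin{proof}
Let $S=(1+r^2\Delta)^{-1}$, so that $S^2=\int_0^\infty se^{-s}e^{-sr^2\Delta}ds$. By \eqref{heat} and Lemma \ref{heatlemma}(1), both $\langle\mu,e^{-t\Delta}\mu\rangle$ and $\langle P,e^{-t\Delta}P\rangle$ are $O(1/t)$ for $t\le1$. Both decrease in $t$. Hence $\|S\mu\|_2+\|SP\|_2\lesssim r^{-1}$. In particular $P$ lies in the Sobolev space $H^{-2}$. By Lemma \ref{lift} so does $Q$, since $B$ has order zero. The $L^2$ form $ST$ is closed and cohomologous to $T$, so
\begin{equation}\label{square}
[T]^2=\int SP\wedge SP+2\int SP\wedge SQ+\|SQ\|_2^2.
\end{equation}
By Lemma \ref{heatlemma}, $P(e^{-t\Delta}P)$ is bounded below uniformly in $t$. So the first term is bounded below uniformly in $r$.

Put $u=S\mu$ and $v=SQ$. The self-dual part of $P$ is $\mu F/2$, so the middle term is $\langle S(\mu F),v\rangle$. The operators
$$E_1f=\Delta(fF)-(\Delta f)F,\qquad E_2\theta=\Delta\langle F,\theta\rangle-\langle F,\Delta\theta\rangle$$
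have order one. From $\mu=(1+r^2\Delta)u$ and $\langle F,(1+r^2\Delta)v\rangle=0$ we get
$$S(\mu F)=uF-r^2SE_1u,\qquad\langle F,v\rangle=r^2SE_2v.$$
Since $\|S\|_{L^2\to H^1}\lesssim r^{-1}$, taking adjoints shows that $SE_j$ has norm $O(r^{-1})$ on $L^2$. The middle term is therefore $O(r\|u\|_2\|v\|_2)=O(\|v\|_2)$. Now \eqref{square} bounds $\|SQ\|_2$ independently of $r$, and $Q\in L^2$.

Finally,
$$[T]^2=P(e^{-t\Delta}P)+2P(e^{-t\Delta}Q)+\langle Q,e^{-t\Delta}Q\rangle.$$
With $t=r^2$, Lemma \ref{heatlemma} gives \eqref{angle}.
\end{proof}

\section{The curves in a taming current}

The aim of this section is to show that curves account for all negative intersections between taming currents.

\begin{theorem}\label{split}
A taming current $T=P+Q$ can be written as
$$T=R+\sum_ia_iC_i,$$
where the $C_i$ are countably many distinct curves, $a_i>0$, $\sum a_i\operatorname{area}(C_i)<\infty$, and $R$ is a taming current with the following property. For every taming current $T'=P'+Q'$ and every smooth invariant form $\psi$ with $P-\psi\ge0$,
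\begin{equation}\label{pair}
[R]\cdot[T']\ge P'(\psi)+\langle Q,Q'\rangle_{L^2}.
\end{equation}
\end{theorem}

We take $\psi=0$ everywhere except in the proof of Theorem \ref{reg}.

\subsection{The density}
Let $h\geq 0$ be a smooth non-increasing function on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1)$. For $r<r_0$, define the smooth function
$$m_r(x)=r^{-2}\int h(\delta/r)\,d\mu(y).$$

\begin{lemma}\label{density}
The density $\nu(x)=\lim_{r\to0}\mu(B_r(x))/\pi r^2$ exists at every point.
\end{lemma}
\begin{proof}
The field $X=h(\delta/r)\delta\nabla\delta$ is a gradient, and on $B_r(x)$ it satisfies $|X|\le r$ and
$$\operatorname{div}_\ell X=2h+(\delta/r)h'\,(1-|n|^2)+O(r^2).$$
We have $\mu(B_r)\lesssim r^2$ and $\int_{B_r}|Q|\lesssim r^2\|Q\|_2$. So $T(DX)=0$, \eqref{div} and \eqref{nij} give $\int\operatorname{div}_\ell X\,d\lambda=O(r^3)$. Hence
$$r\partial_rm_r=-r^{-2}\int(\delta/r)h'\,|n|^2d\lambda+O(r),$$
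with a constant independent of $h$. Thus $m_r+\kappa r$ is non-decreasing in $r$ for a fixed $\kappa$. Now let $h$ increase to $\one_{[0,1)}$.
\end{proof}

Fix $h$ and put $\nu_r=m_r/\big(2\pi\int sh(s)\,ds\big)$. Then $\nu_r\to\nu$ pointwise and boundedly. Also
\begin{equation}\label{nur}
r^{-1}\nu_r+|d\nu_r|\lesssim r^{-3}\mu(B_r(\cdot))\lesssim f_{r^2}.
\end{equation}
In particular $\nu_r\to0$ in $L^1(M)$, so $\nu=0$ outside a set of volume zero. The next statement says that $\nu$ is constant in the directions of $P$.

\begin{prop}\label{constant}
If $\Phi$ is a smooth function with $\Phi(0)=0$, then $\Phi(\nu)P$ is closed.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{tangential}
\int\big|d\nu_r|_\ell\big|\,d\lambda(x,\ell)\longrightarrow0.
\end{equation}
Fix $(x,\ell)$ and a unit vector $v\in\ell$. Extend $v$ to a field $V$ on $B_r(x)$ by radial parallel transport, so that $|\nabla V|\lesssim r$. Put $k(y)=h(\delta/r)$. The first variation formula for distance gives
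$$r^2dm_r(v)=-\int\langle\nabla k,V\rangle\,d\lambda(y,\ell').$$
Take normal components with respect to $\ell'$. Then
$$\operatorname{div}_{\ell'}(kV)=\langle\nabla k,V\rangle-\langle(\nabla k)^\perp,V^\perp\rangle+O(r).$$
Here $|(\nabla k)^\perp|\lesssim|n|/\delta$, and $|V^\perp|\le|\ell-\Pi\ell'|$ because $v\in\ell$. Applying \eqref{div} to the identity $T(D(kV))=0$, we find
$$r^2|dm_r(v)|\lesssim\int_{B_r(x)}\Big(\frac{|n|}{\delta}+1\Big)|\ell-\Pi\ell'|\,d\lambda(y,\ell')+r^3+r^{-1}\int_{B_r(x)}|Q|.$$
Put $e_r(x)=\int_{B_r(x)}|n|^2\delta^{-2}d\lambda$. Integrate over $(x,\ell)$, and use the Cauchy--Schwarz inequality and \eqref{angle}:
$$\int\big|d\nu_r|_\ell\big|\,d\lambda\lesssim\Big(\int(e_r+r^2)\,d\mu\Big)^{1/2}+r+\int|Q|f_{r^2}.$$
By Lemma \ref{growth}, $e_r\to0$ pointwise and boundedly. Together with Lemma \ref{heatlemma}(3), this proves \eqref{tangential}.

For a smooth $1$-form $\beta$, closedness of $T$ gives
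$$0=P(\Phi(\nu_r)d\beta)+P(\Phi'(\nu_r)d\nu_r\wedge\beta)+Q\big(d(\Phi(\nu_r)\beta)\big).$$
The first term tends to $(\Phi(\nu)P)(d\beta)$. The second tends to zero by \eqref{tangential}. The third is $O(\int|Q|f_{r^2})$ by \eqref{nur}, so it also tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{split}}
We use two results from geometric measure theory.
\begin{itemize}
\item A closed $2$-dimensional current of finite mass, whose mass measure has positive upper $2$-density almost everywhere, is rectifiable with real multiplicity \cite[Theorem 32.1]{Si}.
\item An integer rectifiable $2$-cycle in $M$ whose oriented tangent planes are complex lines is a finite sum of curves \cite{RT}. The hypothesis of \cite{RT}, that compatible symplectic forms exist locally, always holds in dimension four \cite{Le}.
\end{itemize}

Fix $c>0$. By Proposition \ref{constant} and dominated convergence, both
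$$P_c=\one_{\nu>c}P\qquad\text{and}\qquad S_c=\nu^{-1}P_c$$
are closed. By the differentiation theorem for measures, the trace measure of $S_c$ has density exactly $1$ at almost all of its points. So $S_c$ is rectifiable. An average of complex lines is a simple $2$-vector only if it is a single complex line. Hence the tangent planes of $S_c$ are complex lines, its trace measure is its mass measure, and its multiplicity is $1$ almost everywhere.

It follows that $S_c$ is a finite sum of curves. A curve stays connected after finitely many points are removed, and $P_c=\nu S_c$ is closed. So $\nu$ is almost everywhere constant on each of these curves. Letting $c$ decrease to $0$, we obtain $\one_{\nu>0}P=\sum a_iC_i$, with finite total mass. Thus
$$R=P_0+Q,\qquad P_0=\one_{\nu=0}P,$$
is a taming current.

Let $\mu_0$ be the trace measure of $P_0$. The set where $\mu_0$ has upper density greater than $c$ lies in $\{\nu>0\}$, so it is $\mu_0$-null. By the density comparison theorem \cite[Theorem 3.2]{Si}, its $2$-dimensional Hausdorff measure is zero. It is then $\mu'$-null, by Lemma \ref{growth} for $T'$. Therefore $\mu_0(B_r(y))=o(r^2)$ for $\mu'$-almost every $y$.

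The current $P_0-\psi=\one_{\nu=0}(P-\psi)$ is positive, and $\psi$ changes the mass of a ball by $O(r^4)$. So Lemma \ref{heatlemma}(1),(2) and dominated convergence give
$$\liminf_{t\to0}\,(P_0-\psi)(e^{-t\Delta}P')\ge0.$$
That is, $\liminf P_0(e^{-t\Delta}P')\ge P'(\psi)$. For every $t>0$,
$$[R]\cdot[T']=P_0(e^{-t\Delta}P')+P_0(e^{-t\Delta}Q')+P'(e^{-t\Delta}Q)+\langle Q,e^{-t\Delta}Q'\rangle.$$
The two middle terms tend to zero by Lemma \ref{heatlemma}(3), and \eqref{pair} follows. \qed

\section{Zariski decomposition and Nakai--Moishezon duality}

From now on $J$ is tamed. We begin with the duality between forms and currents, in the tradition of \cite{Su,HL,LZ}. The first assertion below is the main theorem of \cite{OAI}.

\begin{lemma}\label{dual}
The cone $\K^c$ is non-empty. The cones $\E^c$ and $\E^t$ are closed, $\E^c\subset H_J^+$ has a compact base, and
\begin{align*}
\K^t&=\{\alpha\mid\alpha>0\text{ on }\E^c\setminus\{0\}\},&\overline{\K^t}&=(\E^c)^\vee,\\
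\K^c&=\{\alpha\in H_J^+\mid\alpha>0\text{ on }\E^t\setminus H_J^-\},&\overline{\K^c}&=(\E^t)^\vee.
\end{align*}
\end{lemma}
\begin{proof}
Suppose $\K^c=\emptyset$. The Hahn--Banach theorem gives a positive current $P\ne0$ that vanishes on closed invariant forms. By Lemma \ref{lift}, $T=\widehat P=P+Q$ is exact. Then \eqref{pair} with $T'=T$ gives $Q=0$. So $P$ is exact, which is impossible because it is positive on a taming form.

Fix a compatible form $\omega$. The positive currents with $P(\omega)=1$ form a weakly compact set. Being closed, and vanishing on exact invariant forms, are weakly closed conditions. Applying the continuous maps $P\mapsto[P]$ and $P\mapsto[\widehat P]$ shows that $\E^c$ and $\E^t\cap H_J^+$ have compact bases. By Lemma \ref{lift}, $\E^t=(\E^t\cap H_J^+)+H_J^-$, so $\E^t$ is closed as well.

Taming and compatible classes clearly have the stated positivity. If $\alpha\notin\K^t$, separate the representatives of $\alpha$ from the open cone of forms that are positive on complex lines. This gives a closed positive current $P\neq0$ with $\alpha\cdot[P]\le0$, and $[P]\ne0$ since $P(\omega)>0$.

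If $\alpha\in H_J^+\setminus\K^c$, do the same within the space of invariant forms. This gives a positive $P\ne0$ that vanishes on exact invariant forms and has $\alpha\cdot[\widehat P]\le0$. Here $[\widehat P]\notin H_J^-$, again since $P(\omega)>0$. The formulas for the closures follow by adding $\epsilon[\omega]$.
\end{proof}

In particular $\K^c$ is open in $H_J^+$, and $\E^c=(\K^t)^\vee$ and $\E^t=(\K^c)^\vee$.

\begin{lemma}\label{nef}
Let $T$ be a taming current, decomposed as in Theorem \ref{split}.
\begin{enumerate}
\item If the curve $C$ occurs in $T$ with coefficient $a\ge0$, then $([T]-a[C])\cdot C\ge0$.
\item A class in $\E^*$ that is non-negative on every negative curve lies in $\overline{\K^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{pair} with $T'=C$ and positivity of intersections of distinct curves.

Let $T$ represent a class as in (2), with $Q=0$ if $*=c$. By (1), $[T]$ is non-negative on all curves. Decompose another taming current as $T'=R'+\sum a_j'C_j'$. Then
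$$[T]\cdot[T']\ge[T]\cdot[R']\ge\langle Q,Q'\rangle.$$
The right side vanishes if $Q=0$ or $Q'=0$. Now apply Lemma \ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The inclusion $\supset$ holds because $\E^*$ is closed. For the decomposition we use Bauer's maximality argument \cite{Ba}. Represent $e$ by $R+\sum a_iC_i$, with $Q=0$ if $*=c$. For a sequence $x\in\prod[0,a_i]$, put
$$Z_x=[R]+\sum x_i[C_i]\in\E^*.$$
This depends continuously on $x$ in the product topology, since $\sum a_i\operatorname{area}(C_i)<\infty$. The set of $x$ with $Z_x\cdot C_j\ge0$ for all $j$ is therefore compact, and it contains $0$ by \eqref{pair}. Choose $x$ in this set maximizing $\sum x_i\operatorname{area}(C_i)$, and put $Z=Z_x$. This class is also non-negative on every curve other than the $C_j$. So $Z\in\overline{\K^*}$ by Lemma \ref{nef}(2).

Let $I=\{i\mid x_i<a_i\}$. For $i\in I$ we have $Z\cdot C_i=0$, since otherwise $x_i$ could be increased. Consider the intersection matrix of a finite subset of $I$. Its off-diagonal entries are non-negative, so its largest eigenvalue has an eigenvector $y$ with non-negative entries. If this eigenvalue were non-negative, then $\sum y_iC_i$ would be non-negative on every $C_j$. We could then replace $x$ by $x+\epsilon y$, contradicting maximality. So all these matrices are negative definite. Hence $|I|\le b^-$, and
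$$e=Z+\sum_{i\in I}(a_i-x_i)[C_i]$$
is the required decomposition.

Suppose $Z+[N]=Z'+[N']$ are two such decompositions. Write $N-N'=N_1-N_2$, where $N_1$ and $N_2$ are effective and have no common component. Then $Z\cdot N_1=0$, so
$$N_1^2=Z'\cdot N_1+N_2\cdot N_1\ge0.$$
Negative definiteness gives $N_1=0$. In the same way $N_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NM}]
Both criteria follow by inserting Theorem \ref{main}(1) into Lemma \ref{dual}. The last sentence holds because $(\E^c)^\vee=\overline{\K^t}$ and $(H_J^+)^\perp=H_J^-$.
\end{proof}

When $p=1$, the criteria become numerical. Let $\mathcal P^+$ then be the component of $\{\alpha\in H_J^+\mid\alpha^2>0\}$ that contains $\K^c$.

\begin{prop}\label{lorentz}
If $p=1$, then $\mathcal P^+\subset\E^c$ and $\K^c=\K^t\cap H_J^+=\mathcal P_J\cap\mathcal P^+$.
\end{prop}
\begin{proof}
The cone $\K^t\cap H_J^+$ is convex and consists of classes of positive square, so it lies in $\mathcal P^+$. Also $\K^t=(\K^t\cap H_J^+)+H_J^-$. By the light cone lemma, $\mathcal P^+\subset(\K^t)^\vee=\E^c$. Since $\mathcal P^+$ is open in $H_J^+$, Theorem \ref{NM}(2) gives the last inclusion in
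$$\K^c\subset\K^t\cap H_J^+\subset\mathcal P_J\cap\mathcal P^+\subset\K^c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Necessity is clear. Conversely, let $T$ be closed and positive, with class non-negative on negative curves. By Lemma \ref{nef}, $[T]$ is non-negative on all curves. Suppose $T$ is not in the weak closure of the convex cone of compatible forms. Then there is a smooth invariant form $\phi$ with $T(\phi)<0$ and $\int\phi\wedge\omega\ge0$ for every compatible $\omega$.

On the space of closed invariant forms, the functional $\theta\mapsto\int\phi\wedge\theta$ is non-negative on semipositive forms. That space contains a strictly positive form $\omega$. By the M.~Riesz extension theorem, the functional extends to a positive current $P_1$. Then $P_1-\phi$ vanishes on closed invariant forms. By Lemma \ref{lift}, it is the invariant part of an exact current $U$.

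Choose $A$ so large that $\psi=A\omega-\phi$ is positive. Then $U+A\omega$ is a taming current in the class $A[\omega]$, with invariant part $P_1+\psi\ge\psi$. Decompose it as $R+\sum a_iC_i$ and apply \eqref{pair} with $T'=T$:
$$A\,T(\omega)\ge[R]\cdot[T]\ge T(\psi)=A\,T(\omega)-T(\phi).$$
This contradicts $T(\phi)<0$.
\end{proof}

\section{The cone theorem}

\subsection{The Seiberg--Witten input}
Fix a compatible form $\omega$ and write $K=K_J$. We use the following known facts.
\begin{enumerate}
\item[(a)] If $b^+>1$, then $K\in A_J$ \cite{T}.
\item[(b)] If $b^+=1$ and $e$ is an integral class with $e^2-K\cdot e\ge b_1(M)$ and $[\omega]\cdot(K-e)<0$, then $e\in A_J$, and $e$ is represented by a $J$-holomorphic subvariety. Indeed, the inequality on $K-e$ makes the invariant of $e$ vanish in the chamber opposite to Taubes' chamber. The wall crossing term with $b_1$ loops inserted is $\pm1$ \cite{LL,OT}. So Taubes' existence theorem \cite{T} applies.
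\item[(c)] If $b_2=1$ and $K\cdot[\omega]<0$, then $M=\mathbb{CP}^2$ \cite{Liu,OO}.
\item[(d)] If $C$ is a smooth rational curve with $C^2=0$, then either $M$ is an $S^2$-bundle with fibre class $[C]$, or $[C]$ is a sum of two exceptional classes. Exceptional classes lie in $A_J$ \cite{Mc,We}.
\end{enumerate}
We also use the adjunction inequality: the even integer $K\cdot C+C^2$ is at least $-2$, with equality exactly for smooth rational curves.

If $b^+=1$, then $H_J^-=0$ and $p=1$, because $[\omega]\in H_J^+$. So $\K^c=\K^t$ by Proposition \ref{lorentz}. By (b), every rational class in $\mathcal P^+$ has a multiple in $A_J$. Thus $\overline{\K^c}\subset\overline{\mathcal P^+}\subset\overline A_J$, and Theorem \ref{main}(1) gives
\begin{equation}\label{kleiman}
\E^c=\overline A_J\qquad\text{when }b^+=1.
\end{equation}

\subsection{Extremal rays}
For $b^+=1$, the next lemma can be deduced from \eqref{kleiman} and \cite{Z}. We give a short direct proof by Diophantine approximation.

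\begin{lemma}\label{nefray}
Suppose $\beta\in\overline{\K^c}$ spans an extremal ray of $\E^c$ and $K\cdot\beta<0$. Then either $M=\mathbb{CP}^2$ and the ray is spanned by a line, or $M$ is an $S^2$-bundle and the ray is spanned by a smooth rational curve in the fibre class.
\end{lemma}
\begin{proof}
By (a), $b^+=1$. If $b_2=1$, then $M=\mathbb{CP}^2$ by (c). By (b), the positive generator of $H^2$ is represented by a subvariety. This is irreducible, and it is a smooth rational curve by adjunction.

Assume $b_2\ge2$. Since $\mathcal P^+$ lies in the interior of $\E^c$, extremality gives $\beta^2=0$. Fix a norm on $H^2(M;\R)$. Choose $\eta>0$ so that $|\xi|\le\eta$ implies $|\xi^2|<1$ and $|2\beta\cdot\xi|\le-K\cdot\beta/2$. For $e=s\beta+\xi$ we have
$$e^2-K\cdot e=s(2\beta\cdot\xi-K\cdot\beta)+\xi^2-K\cdot\xi.$$
So by (b) there is an $s_0$ such that every integral class $s\beta+\xi$ with $s\ge s_0$ and $|\xi|\le\eta$ lies in $A_J\setminus\{0\}$.

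By Dirichlet's theorem, there are integral classes $s\beta+\xi$ with $s$ arbitrarily large and $\xi$ arbitrarily small. Take one, say $e=s\beta+\xi$, with $s\ge s_0$ and $|\xi|\le\eta/2$. Then $\beta\cdot\xi=\beta\cdot e\ge0$. Suppose this number is positive. Take another such class $e'=s'\beta+\xi'$ with $s'\ge s+s_0$, $|\xi'|\le\eta/2$ and $\beta\cdot\xi'<\beta\cdot\xi$. Then $e'-e\in A_J$ and $\beta\cdot(e'-e)<0$, which is impossible.

Hence $\beta\cdot e=0$. The integer $e^2=\xi^2$ must then vanish, and the light cone lemma gives $e\in\R^+\beta$. By extremality, any component $C$ of a subvariety in the class $e$ spans this ray. So $C^2=0$ and $K\cdot C<0$, and $C$ is a smooth rational curve by adjunction. Extremality excludes the second alternative in (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Since $\E^c$ has a compact base, each of its elements is a finite sum of elements of extremal rays. Let $\beta$ span an extremal ray with $K_\Theta\cdot\beta<0$. By part (1) of the theorem, either $\beta\in\overline{\K^c}$ or the ray is spanned by a negative curve $C$.

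In the first case $[\Theta]\cdot\beta\ge0$, so $K\cdot\beta<0$. By Lemma \ref{nefray}, the ray is spanned by a smooth rational curve $L$ with $K_\Theta\cdot L\ge K\cdot L\ge-3$.

In the second case, $C$ occurs in $\Theta$ with a coefficient $a\le1$. Lemma \ref{nef}(1) gives
$$0>K_\Theta\cdot C\ge K\cdot C+aC^2\ge K\cdot C+C^2\ge-2.$$
So $C$ is a smooth rational curve. If $\Theta=0$, then $K\cdot C=C^2=-1$.

This proves the formula in (2), with one curve $L_i$ for each ray. If $\omega$ is a taming form and $(K_\Theta+\epsilon[\omega])\cdot L_i\le0$, then $[\omega]\cdot L_i\le3/\epsilon$. This confines the integral class $[L_i]$ to a compact subset of $\E^c$, which gives finiteness.

It remains to check in (2) that the listed curves are extremal. This is trivial for a line. Let $[C]=e_1+e_2$ with $e_j\in\E^c$. If $C$ is a fibre, then $[C]\in\overline{\K^c}$ by Lemma \ref{nef}(2), so $e_j\in C^\perp=\R[C]$. If $C^2<0$, use Lemma \ref{nef}(1) to write $e_j=a_j[C]+e_j'$ with $e_j'\in\E^c$ and $e_j'\cdot C\ge0$. Pair the equation
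$$(1-a_1-a_2)[C]=e_1'+e_2'$$
with $C$ and with $[\omega]$. This gives $a_1+a_2=1$ and $e_1'=e_2'=0$.

In (3), necessity is clear. Suppose $\alpha+sK_\Theta$ is positive on all the $L_i$. By (2), it is positive on $\E^c\setminus\{0\}$, so it lies in $\K^t$. Now let $\alpha\in\K^c$. If $b^+=1$, then $\K^c=\K^t$ and we are done. If $b^+>1$, then $K_\Theta\in\E^c$ by (a). So $\alpha+sK_\Theta$ is an interior point of $\E^c$, and Theorem \ref{NM}(2) applies.
\end{proof}

\section{When curves determine the almost K\"ahler cone}

\subsection{Proof of Theorem \ref{answer}}
Let $p=1$. By Proposition \ref{lorentz}, the convex set $\K^c=\mathcal P_J\cap\mathcal P^+$ is open and closed in $\mathcal P_J$, so it is a component. Let $b^+=1$. Then $\mathcal P^+$ contains a class of $A_J$, so $\mathcal P_J$ does not meet $-\mathcal P^+$. Hence $\mathcal P_J=\K^c=\K^t$. This cone equals $\overline A_J^{\vee,>0}$ by \eqref{kleiman} and Lemma \ref{dual}.

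Now let $p\ge2$, and take interiors and boundaries in $H_J^+$. Suppose $\mathcal P_J$ is open and its elements pair positively. Since $\K^t\cap H_J^+\subset\mathcal P_J$, we get $\mathcal P_J\subset(\K^t)^\vee=\E^c$. So $\mathcal P_J$ lies in the interior of $\E^c$, and $\mathcal P_J=\K^c$ by Theorem \ref{NM}(2).

Conversely, suppose $\K^c$ is a component of $\mathcal P_J$. Then $\partial\K^c\cap\mathcal P_J=\emptyset$. We claim that $\overline{\K^c}$ equals $\mathcal N=A_J^\vee\cap H_J^+$.

If not, take a point of $\operatorname{int}\mathcal N\setminus\overline{\K^c}$, and join it to a point of $\K^c$ not proportional to it. The segment contains a non-zero class $\alpha\in\partial\K^c\cap\operatorname{int}\mathcal N$. Classes in $\operatorname{int}\mathcal N$ are positive on all curves. So every point of $\partial\K^c\cap\operatorname{int}\mathcal N$ has square zero.

As $\alpha\ne0$ is a regular point of the quadratic form, it has a neighbourhood $U\subset\operatorname{int}\mathcal N$ for which $U^+=\{x\in U\mid x^2>0\}$ is connected. The set $U^+$ meets $\K^c$ and misses its boundary, so $U^+\subset\K^c$. Since $p\ge2$, there is a $v\in H_J^+$ with $v\cdot\alpha=0$ and $v^2>0$. For small $\epsilon>0$, both $\alpha\pm\epsilon v$ lie in $U^+$. By convexity $\alpha\in\K^c$, a contradiction. This proves the claim.

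Thus $\mathcal P_J\subset\overline{\K^c}$, and hence $\mathcal P_J=\K^c$. This set is open, and its elements pair positively. Finally,
$$\overline{\K^c}=\mathcal N\subset\mathcal N^\vee\cap H_J^+=\overline A_J,$$
so $\E^c=\overline A_J$ by Theorem \ref{main}(1). The last sentence of the theorem follows from Examples \ref{nocurves} and \ref{orthant}. \qed

\subsection{Examples on the four-torus}
On a flat torus $\R^4/\Lambda$, write $dx_{ij}=dx_i\wedge dx_j$ and put
$$\omega_1=dx_{12}+dx_{34},\qquad\omega_2=dx_{13}+dx_{42},\qquad\omega_3=dx_{14}+dx_{23}.$$
Let $I_1,I_2,I_3$ be the corresponding complex structures. A map $f:T^4\to S^2$ defines an orthogonal almost complex structure with fundamental form $\sum f_k\omega_k$. A constant form $\sum c_k\omega_k$ tames it exactly when $\sum c_kf_k>0$. In particular $\omega=\omega_1+\omega_2+\omega_3$ tames each $I_k$.

\begin{example}\label{nocurves}
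Choose $\Lambda$ so that $\omega_3$ has non-zero period on every non-zero integral homology class. Let $u$ be a non-constant smooth function with $|u|\le1$. For $0<\epsilon\le1$, let $J_\epsilon$ correspond to $f=(\cos\epsilon u,\sin\epsilon u,0)$. It is tamed by $\omega_1$.

Closed anti-invariant forms are harmonic, hence constant. So $H_{J_\epsilon}^-=\R[\omega_3]$ and $p=2$. There are no curves, since a curve would have zero $\omega_3$-period and positive $\omega_1$-period. Thus $\mathcal P_{J_\epsilon}$ is the whole positive cone of a space of signature $(2,3)$. It is connected and not convex, so Question \ref{question} has a negative answer here.

For each $|s|<\pi/2$, the form $\cos s\,\omega_1+\sin s\,\omega_2$ tames $J_\epsilon$ once $\epsilon$ is small. For fixed $\epsilon$, the classes of these forms cannot all lie in $\mathcal K^t_{J_\epsilon}$. Otherwise both $\pm[\omega_2]$ would lie in its closure, and the open subset $\mathcal K^c_{J_\epsilon}$ of $H^+_{J_\epsilon}$ would be orthogonal to $[\omega_2]$. So the tame cone varies with $\epsilon$. By Theorem \ref{NM}(1), so does the almost K\"ahler cone. The curves, the canonical class and $H^\pm_{J_\epsilon}$ do not vary.
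\end{example}

\begin{example}\label{orthant}
Take $\Lambda=\mathbb Z^4$. The pairs of coordinate tori
$$(T_{12},T_{34}),\qquad(T_{13},T_{42}),\qquad(T_{14},T_{23})$$
are holomorphic for $I_1$, $I_2$ and $I_3$ respectively. After generic translations, tori in different pairs are disjoint. Choose an $\omega$-tamed $J$ equal to $I_k$ near the $k$th pair.

The six classes form a basis of $H^2$ consisting of three hyperbolic pairs. So the orthant $\mathcal O$ that they span satisfies $\mathcal O^\vee=\mathcal O$. By Lemma \ref{nef}(2), $\mathcal O\subset\overline{\K^c}$. Hence
$$\mathcal O\subset\overline{\K^c}\subset\overline A_J\cup\E^c=\E^c\subset(\K^c)^\vee\subset\mathcal O.$$
Therefore $p=3$ and $\K^c=\mathcal P_J=\operatorname{int}\mathcal O$. Here Question \ref{question} has a positive answer.
\end{example}

On a K\"ahler surface with $h^{1,1}\ge2$, every extremal ray of $\E^c$ has non-positive square. The last example shows that this fails in general. So in Theorem \ref{main}(1), $\overline{\K^c}$ cannot be replaced by its classes of square zero.

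\begin{example}
Keep $\Lambda=\mathbb Z^4$, and put $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. Let $T_{12}=\{z_2=0\}$ and $T_{34}=\{z_1=0\}$. The torus $D=\{z_2=\bar z_1\}$ is $I_3$-holomorphic, and it meets $T_{12}\cup T_{34}$ only at the origin. Translate the other four coordinate tori generically. Then they miss $T_{12}\cup T_{34}$, and $T_{13}\cup T_{42}$ is disjoint from $T_{14}\cup T_{23}\cup D$.

Smooth the node of $T_{12}\cup T_{34}$ by the equation $z_1z_2=-\epsilon\zeta$, where $\zeta\ge0$ is a cutoff equal to $1$ near the origin. For small $\epsilon>0$, this gives an $\omega$-symplectic surface $C$ of genus two with $C^2=2$. It misses $D$, because $z_1z_2=|z_1|^2$ on $D$. Choose an $\omega$-tamed $J$ that makes $C$ holomorphic, equals $I_2$ near $T_{13}\cup T_{42}$, and equals $I_3$ near $T_{14}\cup T_{23}\cup D$.

These five tori have square zero, so their classes lie in $\overline{\K^c}$. They are linearly independent and orthogonal to $[C]$, so they span $C^\perp$. If $[C]=e_1+e_2$ with $e_j\in\E^c$, then each $e_j$ is orthogonal to all five, and so $e_j\in\R[C]$. Thus $C$ spans an extremal ray of positive square.
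\end{example}

\end{document}
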